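\documentclass[11pt, nobibnotes, prl,amsmath]{revtex4}
\usepackage{amsmath, amsthm, amssymb}

\begin{document}

\title{Proof that Four Unit Charges with Two Identical Particles are Stable if and only if They are Neutral.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonrelativistic particles with pure Coulomb
interactions and arbitrary finite masses. We prove that every
molecule $(m_A^+, m_B^+, m^-, m^-)$ is stable, as conjectured by
Varga, Fleck and Richard, and that one unit charge never binds three
or more opposite unit charges. This settles the stability of all
systems of four unit charges in which two particles are identical.
In particular, H$^{2-}$ with a moving proton, Ps$^{2-}$ and
H$_3^{2+}$ are unstable. The method also proves Lieb's bound
$N<2Z+1$ for atoms with a moving nucleus of any physical mass. The
proofs use no numerical input.
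\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The observation of positronium hydride and of the positronium
molecule \cite{experiment} has given experimental content to an old
question: which sets of charges form a bound system \cite{review}?
For three unit charges there is one answer that does not depend on
the masses. Hill \cite{hill} showed that $(M^+,m^-,m^-)$ is always
stable. For four unit charges, stability has been proved for Ps$_2$
\cite{hylleraas}, for PsH \cite{ore}, for $(M^+,M^+,m^-,m^-)$
\cite{rfgs}, and for certain ranges and lists of other masses
\cite{martin,rebane}. In the opposite direction, Gridnev and Greiner
\cite{gridnev} proved that the hydrogen-antihydrogen molecule is
unstable. Varga, Fleck and Richard \cite{varga} conjectured that a
neutral system is stable whenever two like charges have the same
mass. There is strong numerical evidence for this
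\cite{varga,bressanini}. Martin \cite{martin} remarked that it could
be turned into a tedious proof by treating many mass values in turn,
and asked for a trial function that would make this unnecessary.
A review from 2026 \cite{richard} still describes the statement as
resting on numerical eigenvalues.

Less is known about the charged systems $(+,-,-,-)$. Lieb
\cite{lieb} proved that a {\em static} nucleus of charge $Z$ binds
$N<2Z+1$ negative particles, which excludes H$^{2-}$ with an
infinitely heavy proton. For a moving nucleus he obtained only a
weaker statement. The sharper ionization bounds of
\cite{nam,openai} and the recent proof that He$^-$ is unbound
\cite{liang} also assume static nuclei. When the single opposite
charge is the lightest particle, as in H$_3^{2+}$, the evidence for
instability is numerical \cite{h3}. This Letter has two aims: (i) to
prove the conjecture of \cite{varga} with one explicit trial
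function, (ii) to prove that $(+,-,-,-)$ is unstable for all masses.

The physical picture is the following. In the hydrogen-antihydrogen
system the two heavy particles form a small neutral pair, and the
light ones are screened from it \cite{gridnev}. If the two negative
particles are identical, then neither of them can be singled out to
do the screening. They exchange their roles, and the exchange energy
binds the molecule. The gain is only a few per cent for Ps$_2$, so a
trial function has to follow the sizes of both atoms closely. In the
system $(+,-,-,-)$ the outermost negative particle is repelled by the
rest. Lieb's argument expresses this through the triangle inequality,
and for H$^{2-}$ it has nothing to spare. The recoil of the positive
charge adds an error of the wrong sign, which is of order one when
this charge is light. We compensate for it using the angles between
the negative particles. The triangle inequality is saturated when two
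of them lie on opposite sides of the positive charge. But then they
pull it in opposite directions, and its binding to them is weakened.

We remove the center of mass motion and denote by $E$ the bottom of
the spectrum and by $E_{th}$ the lowest dissociation threshold. By
the HVZ theorem \cite{reed}, $E_{th}$ is the bottom of the essential
spectrum. Stability means $E<E_{th}$. Instability will mean that
there is no bound state below or at $E_{th}$. For all finite positive
masses we shall prove
\begin{gather}
(m_A^+,m_B^+,m^-,m^-)\:\Longrightarrow\:\text{Stability},
\label{result1}\\
(m_0^+,m_1^-,\dots,m_N^-),\quad N\geq 3\:\Longrightarrow\:
\text{Instability}. \label{result2}
\end{gather}
In addition, for a nucleus of charge $Z\geq1$ and mass $M$ with $N$
identical particles of charge $-1$ and mass $m$, we shall prove
\begin{equation}\label{result3}
M\geq \tfrac12 (Z-1)\,m,\quad N\geq 2Z+1\:\Longrightarrow\:
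\text{Instability}.
\end{equation}
Eq.~(\ref{result3}) holds for any statistics. We prove
Eqs.~(\ref{result1}) and (\ref{result2}) without imposing statistics.
They then hold also for bosons and for fermions with nonzero spin.
Indeed, the ground state in Eq.~(\ref{result1}) and the threshold
state in Eq.~(\ref{result2}) contain at most two particles of each
kind, in a symmetric spatial state.

Four charges of the same sign do not bind, and charge conjugation
leaves the Hamiltonian unchanged. Hence Eqs.~(\ref{result1}) and
(\ref{result2}) give the four-body counterpart of Hill's theorem:
{\em a system of four unit charges, two of which are identical, is
stable if and only if it is neutral.} Eq.~(\ref{result2}) excludes
H$^{2-}$, Ps$^{2-}$, H$_3^{2+}$ and $pdt\mu^-$, with all particles
moving. The mass condition in Eq.~(\ref{result3}) is satisfied by
every real nucleus, whether the negative particles are electrons,
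muons or antiprotons.

Our trial function for Eq.~(\ref{result1}) interpolates between those
of Hylleraas and Ore \cite{hylleraas} and of Chandrasekhar
\cite{chandra}. As in Hill's argument, it is chosen so that only the
reduced masses enter the energy. The proofs of Eqs.~(\ref{result2})
and (\ref{result3}) start from the multiplier method of Benguria and
Lieb \cite{lieb}, with the quadratic weight introduced by Nam
\cite{nam}. We also use the monotonicity in the masses exploited in
\cite{mrw}. The new ingredient is the control of the recoil by the
virial theorem, an angular Hardy inequality and an inequality for
triangles. Throughout, $\hbar=1$ and $r_{ij}$ is the distance between
particles $i$ and $j$. Multiplying all masses by a common factor
multiplies all energies by that factor, so the mass scale is at our
disposal.

We begin with the proof of Eq.~(\ref{result1}). Label the positive
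particles $A,B$ and the negative ones $1,2$. Let $\mu_A=m_Am/(m_A+m)$
and $\mu_B=m_Bm/(m_B+m)$. Two separated atoms have the energy
$E_{at}=-(\mu_A+\mu_B)/2$. The main step is the bound
\begin{equation}\label{binding}
E<1.003\,E_{at}.
\end{equation}
Scale the masses so that $\mu_A+\mu_B=5/6$, and put
\[
\alpha=\tfrac65\mu_A,\qquad \beta=\tfrac65\mu_B,\qquad
h=4\alpha\beta,\qquad \eta=1/\sqrt2 .
\]
Then $\alpha+\beta=1$, $0<h\leq1$ and $E_{at}=-5/12$. The trial
function is $\Psi=\psi+\psi'$, where
\begin{equation}\label{trial}
\psi=\exp\Bigl\{-\frac{\alpha}{2}\bigl[(1+\eta)r_{1A}+(1-\eta)r_{2A}\bigr]
-\frac{\beta}{2}\bigl[(1+\eta)r_{2B}+(1-\eta)r_{1B}\bigr]\Bigr\}
\end{equation}
and $\psi'$ is $\psi$ with particles 1 and 2 interchanged.

The direct product $\psi^2$ and the exchange product $\psi\psi'$ both
have the form
\[
w=\exp(-\lambda_1r_{1A}-\lambda_2r_{A2}-\lambda_3r_{2B}-\lambda_4r_{B1}).
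\]
The exponents $(\lambda_1,\dots,\lambda_4)$ are
$((1+\eta)\alpha,(1-\eta)\alpha,(1+\eta)\beta,(1-\eta)\beta)$ for the
direct product and $(\alpha,\alpha,\beta,\beta)$ for the exchange
product. Let $\{f\}$ denote the integral of $f$ over three relative
position vectors, multiplied by $(\alpha\beta/4\pi)^3$. The four
distances in $w$ are the edges of a closed loop, so the Fourier
transform gives
\[
I\equiv\{w\}=\Bigl(\frac{\alpha\beta}{4\pi}\Bigr)^3
\int\frac{d{\bf k}}{(2\pi)^3}\prod_{e=1}^4
\frac{8\pi\lambda_e}{(k^2+\lambda_e^2)^2}.
\]
Let $J$ be the same integral with an extra factor $k^2$. Dividing $w$
by the length $r_e$ of the edge $e$ replaces the corresponding factor
by $4\pi/(k^2+\lambda_e^2)$. Differentiating the exponentials of two
adjacent edges $e,e'$ with respect to their common vertex produces
the factor $k^2$. Therefore
\begin{equation}\label{edges}
\{w/r_e\}=\frac{\lambda_e^2I+J}{2\lambda_e},\qquad
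\{w\,\nabla r_e\cdot\nabla r_{e'}\}=\frac{J}{\lambda_e\lambda_{e'}} .
\end{equation}
The only other integrals needed are the repulsions
$U_{12}=\{w/r_{12}\}$ and $U_{AB}=\{w/r_{AB}\}$. From now on
$I,J,U_{12},U_{AB}$ refer to the direct product, and the same letters
with a prime refer to the exchange product.

By symmetry, half of any matrix element in the state $\Psi$ is the
sum of one direct and one exchange term. Thus half the squared norm
is $I+I'$. By Eq.~(\ref{edges}) the four attractive potentials
contribute $-(I+8J/h)-(I'+4J'/h)$. For the kinetic energy put
$K_i=\{|\nabla_i\psi|^2+\nabla_i\psi\cdot\nabla_i\psi'\}$.
Eq.~(\ref{edges}) gives
\begin{gather*}
K_A=\alpha^2\bigl(\tfrac34I+\tfrac14I'\bigr)+\tfrac12J+\tfrac34J',\qquad
K_B=\beta^2\bigl(\tfrac34I+\tfrac14I'\bigr)+\tfrac12J+\tfrac34J',\\
K_1+K_2=(\alpha^2+\beta^2)\bigl(\tfrac34I+\tfrac14I'\bigr)+J+\tfrac32J'
=K_A+K_B .
\end{gather*}
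Because of the last identity the kinetic energy contributes
$K_A/(2\mu_A)+K_B/(2\mu_B)=\frac35(K_A/\alpha+K_B/\beta)$, and the
individual masses have dropped out. Collecting the terms we find
\begin{equation}\label{rayleigh}
E\leq E_{at}-\frac{D+D'}{I+I'},
\end{equation}
where
\[
D=\frac{2}{15}I+\frac{34}{5}\frac Jh-U_{12}-U_{AB},\qquad
D'=\frac{13}{30}I'+\frac{11}{5}\frac{J'}h-U'_{12}-U'_{AB}.
\]

To evaluate the integrals, integrate first over two opposite vertices
of the loop. The convolution of $e^{-ar}$ with $e^{-br}$ equals
$8\pi S_{ab}(R)$, where
\begin{gather*}
S_{ab}=\frac{be^{-aR}+ae^{-bR}}{(a^2-b^2)^2}
+\frac{4ab\,(e^{-aR}-e^{-bR})}{(a^2-b^2)^3R},\qquad
S_{aa}=\frac{3+3aR+a^2R^2}{24a^3}\,e^{-aR},\\
-\Delta S_{ab}=-\frac{ab\,(ae^{-aR}+be^{-bR})}{(a^2-b^2)^2}
-\frac{2ab(a^2+b^2)(e^{-aR}-e^{-bR})}{(a^2-b^2)^3R}.
\end{gather*}
The numbers $I$, $J$, $U_{12}$, $U_{AB}$ are $h^3/16$ times the
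integrals over $0<R<\infty$ of
\[
R^2S_{\lambda_1\lambda_2}S_{\lambda_3\lambda_4},\quad
R^2(-\Delta S_{\lambda_1\lambda_2})S_{\lambda_3\lambda_4},\quad
R\,S_{\lambda_1\lambda_2}S_{\lambda_3\lambda_4},\quad
R\,S_{\lambda_1\lambda_4}S_{\lambda_2\lambda_3},
\]
respectively, and likewise for the primed quantities. These integrals
require only $\int_0^\infty R^ke^{-aR}dR=k!/a^{k+1}$ and
$\int_0^\infty(e^{-aR}-e^{-bR})\,dR/R=\ln(b/a)$. They are symmetric in
$\alpha$ and $\beta$, and with $(\alpha-\beta)^2=1-h$ they become
\begin{align}
I&=\frac{16+60h+81h^2+29h^3}{2(1+h)^3},\qquad
J=\frac{h^2(4+17h+5h^2)}{16(1+h)^3},\nonumber\\
U_{12}&=\frac1{16}\Bigl[34-\frac{26}{1+h}+\frac{8}{(1+h)^2}
+\frac{2\ln(1+h)}{h}\Bigr],\label{direct}\\
U_{AB}&=\frac{2h}{(1+h)^3}\Bigl[1+4h+\frac98h^2-\frac18h^3
+\frac12h^4\varrho(2h)\Bigr],\nonumber
\end{align}
and
\begin{align}
I'&=1+\frac34h+\frac5{16}h^2,\qquad
J'=\frac{h^2}{16}\Bigl(1+\frac54h\Bigr),\qquad
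U'_{12}=\frac5{16}\Bigl(1+\frac h2+\frac{h^2}6\Bigr),\nonumber\\
U'_{AB}&=\frac h4\Bigl[1+h+\frac18h^2-\frac18h^3
+\frac14h^4\varrho(h)\Bigr].\label{exchange}
\end{align}
Here
\[
\varrho(y)=\frac{-\ln y-(1-y)-\frac12(1-y)^2}{(1-y)^3}
=\int_0^1\frac{\theta^2\,d\theta}{1-\theta+\theta y}\leq\frac1{2y},
\]
and the cases with coinciding exponents follow by continuity. (As a
check, at $h=1$ these formulas give, after optimizing the scale, the
Hylleraas--Ore value $1.0084\,E_{at}$.)

By the bound on $\varrho$, the last two terms in each of the brackets
for $U_{AB}$ and $U'_{AB}$ have a non-positive sum, and we drop them.
In $U_{12}$ we use the trapezoidal bound
$2\ln(1+h)/h\leq1+1/(1+h)$. This leaves
\[
240D\geq-\frac{14+57h+90h^2+91h^3}{(1+h)^3},\qquad
240D'\geq29+\frac{27}2h+\frac54h^2-\frac{15}2h^3 .
\]
The fraction is at most $14+18h$, because for $0<h\leq1$
\begin{align*}
(14+18h)(1+h)^3-(14+57h+90h^2+91h^3)&=3h+6h^2-23h^3+18h^4\\
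&\geq h^2(9-23h+18h^2)>0 .
\end{align*}
Hence
\[
240(D+D')\geq15-\frac92h+\frac54h^2-\frac{15}2h^3\geq\frac{17}4,
\]
since the cubic is decreasing. Both $I$ and $I'$ increase on
$0<h\leq1$, so $I+I'\leq219/16<14$. Eq.~(\ref{rayleigh}) now gives
$E\leq(1+17/5600)E_{at}$, which proves Eq.~(\ref{binding}).

The remaining thresholds are treated by the usual argument. We have
$E_{th}=\min(E_{at},E_3)$, where $E_3$ is the lowest energy of a
three-particle subsystem. If $E_{at}\leq E_3$, stability follows from
Eq.~(\ref{binding}). If $E_3<E_{at}$, then $E_3$ lies below all
two-particle energies, so this subsystem has a ground state. Its
total charge is opposite to that of the fourth particle. Multiply the
ground state by $L^{-3/2}g({\bf y}/L)$, where $g$ is smooth, compactly
supported and normalized, and ${\bf y}$ joins the center of mass of
the subsystem to the fourth particle. The kinetic energy of
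${\bf y}$ is $O(L^{-2})$. The potential of the density $|g|^2$ is
bounded and continuous, so by dominated convergence the interaction
is $-L^{-1}\int|g|^2/|{\bf y}|\,d{\bf y}+o(L^{-1})$. For large $L$ we
get $E<E_3$. This completes the proof of Eq.~(\ref{result1}).

We turn to Eqs.~(\ref{result2}) and (\ref{result3}). Particle 0 has
charge $Z$, particles $1,\dots,N$ have charge $-1$, and $x_i=1/m_i$.
Let ${\bf r}_i$ be the position of particle $i$ relative to particle
0, and put ${\bf n}_i={\bf r}_i/r_i$ and
$c_{ij}={\bf n}_i\cdot{\bf n}_j$. With ${\bf p}_i=-i\nabla_i$ the
Hamiltonian is
\begin{equation}\label{ham}
H=T-\sum_i\frac Z{r_i}+C,\qquad
T=\frac{x_0}2\Bigl(\sum_i{\bf p}_i\Bigr)^2+\sum_i\frac{x_i}2{\bf p}_i^2,
\qquad C=\sum_{i<j}\frac1{r_{ij}},
\end{equation}
where the indices run from 1 to $N$. Let $E^{(i)}$ be the bottom of
the spectrum of the system without particle $i$. Then
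$E\leq E_{th}=\min_iE^{(i)}$, and instability is equivalent to the
statement that $E$ is not an eigenvalue. Suppose, on the contrary,
that $H\Psi=E\Psi$ with $\|\Psi\|=1$, and write $\langle\cdot\rangle$
for expectations in $\Psi$. We shall derive three inequalities and
then show that they are incompatible. The first two use the bound
\begin{equation}\label{field}
\|\nabla\phi\|^2\geq\int\bigl(\nabla\cdot{\bf F}-|{\bf F}|^2\bigr)|\phi|^2,
\end{equation}
which follows from $\|(\nabla+{\bf F})\phi\|^2\geq0$ for a real vector
field ${\bf F}$.

The first inequality bounds the repulsion $C$. Let $a_i=1/(x_0+x_i)$
and $\sigma>0$. Apply Eq.~(\ref{field}) to $\nabla_i$ with the field
$Za_i{\bf n}_i/\sigma$, and to $\sum_i\nabla_i$ with the sum of these
fields. Since $\nabla_i\cdot{\bf n}_i=2/r_i$, we get
\begin{equation}\label{K}
\sigma\langle T\rangle\geq\Bigl\langle\sum_i\frac Z{r_i}\Bigr\rangle
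-\frac{Z^2K}\sigma,\qquad
K=\frac12\sum_ia_i+x_0\sum_{i<j}a_ia_j\langle c_{ij}\rangle .
\end{equation}
The virial theorem \cite{reed} holds for every eigenfunction of $H$
and states that $\langle T\rangle=-E$. Equivalently,
$\langle C\rangle=\langle\sum_iZ/r_i\rangle-2\langle T\rangle$.
Together with Eq.~(\ref{K}) this gives
\begin{equation}\label{first}
\langle C\rangle\leq\frac{Z^2K}\sigma+(2-\sigma)E .
\end{equation}

The second inequality expresses that no particle can lower the energy
by leaving. Let $V_i=-Z/r_i+\sum_{j\neq i}1/r_{ij}$. At fixed
${\bf p}_i$ the operator $H-\frac12x_i{\bf p}_i^2-V_i$ describes the
other particles with total momentum $-{\bf p}_i$. By Galilean
invariance it is at least $E^{(i)}$. Since $E^{(i)}\geq E$,
\begin{equation}\label{remove}
H-E\geq\tfrac12x_i{\bf p}_i^2+V_i .
\end{equation}
We bound ${\bf p}_i^2$ by Eq.~(\ref{field}) with
${\bf F}=[\frac12{\bf n}_i+\gamma({\bf n}_j-c_{ij}{\bf n}_i)]/r_i$,
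where $j\neq i$ and $\gamma$ is real. The two parts of this field are
orthogonal, and their divergences are $1/(2r_i^2)$ and
$-2\gamma c_{ij}/r_i^2$. Thus
\begin{equation}\label{hardy}
{\bf p}_i^2\geq\frac1{r_i^2}\Bigl[\frac14-2\gamma c_{ij}
-\gamma^2(1-c_{ij}^2)\Bigr].
\end{equation}
Define $\ell_i=\max_{j\neq i}\langle c_{ij}\rangle^2/
\langle1-c_{ij}^2\rangle$. For all $j\neq i$ and all $\gamma$ we have
\begin{equation}\label{ell}
\ell_i\geq-2\gamma\langle c_{ij}\rangle-\gamma^2\langle1-c_{ij}^2\rangle,
\end{equation}
with equality for some choice of $j$ and $\gamma$.

We want to test Eq.~(\ref{remove}) on $r_i\Psi$. A state at the
threshold may decay slowly, so we insert a cutoff. Let $\chi$ be
smooth and compactly supported, with $0\leq\chi\leq1$ and $\chi=1$
near zero. Put $\chi_L=\chi(\sum_jr_j^2/L^2)$ and $f=r_i\chi_L$. The
eigenvalue equation gives
\[
\langle f\Psi|H-E|f\Psi\rangle=\Bigl\langle\frac{x_0}2
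\Bigl|\sum_j\nabla_jf\Bigr|^2+\sum_j\frac{x_j}2|\nabla_jf|^2\Bigr\rangle .
\]
The right side tends to $(x_0+x_i)/2$ as $L\to\infty$, because
$r_i\nabla\chi_L$ is uniformly bounded and tends to zero pointwise.
On the left side we use Eqs.~(\ref{remove}) and (\ref{hardy}) with the
optimal $j$ and $\gamma$. The result is
\[
\limsup_{L\to\infty}\,\langle\chi_L^2r_i^2V_i\rangle\leq
\frac{x_0}2+\frac{3x_i}8-\frac{x_i}2\ell_i .
\]
If $\Lambda$ is a set of particles for which
$\sum_{i\in\Lambda}r_i^2V_i\geq0$ pointwise, Fatou's lemma now yields
\begin{equation}\label{second}
\Bigl\langle\sum_{i\in\Lambda}r_i^2V_i\Bigr\rangle\leq
\sum_{i\in\Lambda}\Bigl(\frac{x_0}2+\frac{3x_i}8-\frac{x_i}2\ell_i\Bigr).
\end{equation}
The left side will be bounded below by the quantities
\[
P_{ij}=\frac{r_i^2+r_j^2}{r_{ij}}-\frac{r_i+r_j}2,
\]
which are non-negative because $r_{ij}\leq r_i+r_j$.

The third inequality concerns the triangle formed by particles $0$,
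$i$ and $j$. Writing $c=c_{ij}$, we claim that
\begin{equation}\label{triangle}
\frac{8P_{ij}}{r_{ij}}\geq\varphi(c)^2,\qquad
\varphi(c)=1+c+\frac38(1-c^2)=\frac{(1+c)(11-3c)}8 .
\end{equation}
We may assume $|c|<1$. Note that $0\leq\varphi\leq2$. Put
$\xi=(r_i+r_j)/r_{ij}$. The law of cosines shows that
$1\leq\xi\leq\xi_*=\sqrt{2/(1-c)}$ and that
\begin{equation}\label{xi}
\frac{8P_{ij}}{r_{ij}}=8\,\frac{1+c\xi^2}{1+c}-4\xi
=4+(\xi-1)\Bigl[\frac{8c(\xi+1)}{1+c}-4\Bigr].
\end{equation}
For $c\geq1/3$ the bracket is non-negative, so Eq.~(\ref{xi}) is at
least $4\geq\varphi^2$. For $0\leq c\leq1/3$ the bracket is at least
$-4(1-3c)/(1+c)$, and $\xi-1\leq(1+c)/[2(1-c)]$. Hence
Eq.~(\ref{xi}) is at least
$2(1+c)/(1-c)\geq2(1+c)^2\geq\varphi^2$. For $c\leq0$ the expression
in Eq.~(\ref{xi}) decreases with $\xi$. Using $1/\xi_*\leq(3-c)/4$ we
bound it below by
\[
4\xi_*(\xi_*-1)=\frac{4(\xi_*^2-1)}{1+1/\xi_*}\geq
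\frac{16(1+c)}{(1-c)(7-c)} .
\]
This is at least $\varphi^2$ provided that
$(1-c^2)(11-3c)^2(7-c)\leq1024$. By $1+y\leq e^y$ the last product is
at most $847\exp(\frac{53}{77}|c|-c^2)\leq847e^{1/8}<1024$, and
Eq.~(\ref{triangle}) is proved. By the inequality between the
arithmetic and geometric means it follows that for every $z>0$
\begin{equation}\label{third}
\langle P_{ij}\rangle+2z^2\Bigl\langle\frac1{r_{ij}}\Bigr\rangle
>z\Bigl[1+\langle c_{ij}\rangle+\frac38\langle1-c_{ij}^2\rangle\Bigr].
\end{equation}
The inequality is strict because the set where $P_{ij}r_{ij}=2z^2$
has measure zero.

Now let $Z=1$ and $N\geq3$. We first prove Eq.~(\ref{result2}) for
$x_1\leq x_2=\dots=x_N$. Scale the masses so that $x_0+x_2=1$, and put
\[
t=x_0,\qquad u=x_0+x_1,\qquad \tau=t/u,
\]
so that $0<u\leq1$ and $0<\tau<1$. The ground state is unique and
positive \cite{reed}, and therefore symmetric in the particles
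$2,\dots,N$. We abbreviate
\[
c_1=\langle c_{12}\rangle,\qquad c_2=\langle c_{23}\rangle,\qquad
s_1=\langle1-c_{12}^2\rangle,\qquad s_2=\langle1-c_{23}^2\rangle .
\]
The energy is at most that of the atom $(0,1)$, so $E\leq-1/(2u)$.
We also have
\begin{gather*}
K=\frac1{2u}+\frac{N-1}2\bigl[1+2\tau c_1+(N-2)tc_2\bigr],\\
\langle C\rangle=\frac{N-1}2\Bigl\langle\frac2{r_{12}}
+\frac{N-2}{r_{23}}\Bigr\rangle .
\end{gather*}
Take $\sigma=1+u$ in Eq.~(\ref{first}). The terms singular in $u$
cancel, since $1/(2u)-(1-u^2)/(2u)=u/2$. Using $N-1\geq2$ we obtain
\begin{equation}\label{firstN}
(1+u)\Bigl\langle\frac2{r_{12}}+\frac{N-2}{r_{23}}\Bigr\rangle
\leq1+\frac u2+2\tau c_1+(N-2)tc_2 .
\end{equation}
Next take $\Lambda=\{1,2,3\}$ in Eq.~(\ref{second}). This is allowed
because
\[
\sum_{i=1}^3r_i^2V_i=P_{12}+P_{13}+P_{23}
+\sum_{k\geq4}\sum_{i=1}^3\frac{r_i^2}{r_{ik}}\geq0 .
\]
By symmetry each $k\geq4$ contributes at least
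$\langle(r_2^2+r_3^2)/r_{23}\rangle\geq\langle P_{23}\rangle$ to the
expectation. Hence
\begin{equation}\label{secondN}
2\langle P_{12}\rangle+(N-2)\langle P_{23}\rangle\leq
\frac34+\frac38(t+u)-\frac{u-t}2\ell_1-(1-t)\ell_2 .
\end{equation}
Put $z=(1+u)/2$, so that $2z^2=z(1+u)$. Add $z$ times
Eq.~(\ref{firstN}) to Eq.~(\ref{secondN}), and bound the left side
from below by Eq.~(\ref{third}). After dropping the non-negative term
$(N-3)z[1+(1-t)c_2+\frac38s_2]$ we are left with
\begin{align}
{\cal F}(u,\tau)\equiv{}&\frac{1+u}2\Bigl[2-\frac u2+2(1-\tau)c_1
+(1-\tau u)c_2+\frac34s_1+\frac38s_2\Bigr]\nonumber\\
&-\frac34-\frac38(1+\tau)u+\frac{(1-\tau)u}2\ell_1+(1-\tau u)\ell_2<0 .
\label{main}
\end{align}

We show that Eq.~(\ref{main}) is impossible. Regard $c_1,c_2,s_1,s_2,
\ell_1,\ell_2$ as fixed numbers. They satisfy Eq.~(\ref{ell}) and
$0\leq s_1,s_2\leq1$. We claim that ${\cal F}\geq0$ on the whole
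square $0\leq u,\tau\leq1$. Since ${\cal F}$ is affine in $\tau$, it
is enough to consider $\tau=1$ and $\tau=0$. For $\tau=1$,
Eq.~(\ref{ell}) with $\gamma=z/2$ gives $\ell_2\geq-zc_2-z^2/4$, and
so
\[
{\cal F}(u,1)\geq(1-u)\Bigl[\frac z2+zc_2+\ell_2\Bigr]
\geq(1-u)\,\frac{z(2-z)}4\geq0 .
\]
For $\tau=0$ the function ${\cal F}$ is a concave quadratic in $u$,
so only $u=0$ and $u=1$ need to be checked. Take $\gamma=3/4$ in the
bounds (\ref{ell}) for $\ell_2$ with $j=1$ and $j=3$, and average
them with the weights $2/3$ and $1/3$. This gives
\[
{\cal F}(0,0)=\frac14+c_1+\frac12c_2+\frac38s_1+\frac3{16}s_2+\ell_2
\geq\frac14 .
\]
With $\gamma=1$, Eq.~(\ref{ell}) gives $\ell_1\geq-2c_1-s_1$ and
$\ell_2\geq-c_1-c_2-(s_1+s_2)/2$. Therefore
\[
{\cal F}(1,0)=\frac38+2c_1+c_2+\frac34s_1+\frac38s_2+\frac12\ell_1+\ell_2
\geq\frac38-\frac{s_1}4-\frac{s_2}8\geq0 .
\]
This contradicts Eq.~(\ref{main}), so the system is unstable when
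$x_1\leq x_2=\dots=x_N$.

It remains to allow arbitrary masses. In the case just treated we
have $E=\min_iE^{(i)}=E^{(N)}$, because energies increase with the
inverse masses. Removing the particles one by one we conclude that
$E$ equals the energy $E_{012}$ of the subsystem $(0,1,2)$. Now let
$x_1\leq x_2\leq\dots\leq x_N$ with $x_N>x_2$. Let $\tilde H$ be
obtained from $H$ by lowering $x_3,\dots,x_N$ to $x_2$. The subsystem
$(0,1,2)$ is unchanged, so $\tilde H\geq E_{012}\geq E$. A ground
state $\Psi$ of $H$ would satisfy
$\langle\tilde H\rangle\leq E-\frac12(x_N-x_2)\langle{\bf p}_N^2\rangle<E$,
which is impossible. This proves Eq.~(\ref{result2}), and shows that
the threshold is always $E_{012}$.

Finally we prove Eq.~(\ref{result3}). Here $E$ and $E^{(i)}$ are
computed with the given statistics. Eq.~(\ref{remove}) still applies
to $f\Psi$, since $f$ is symmetric in the particles other than $i$.
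The density $|\Psi|^2$, summed over spins, is symmetric in all $N$
particles. Scale the masses so that $x_0=t$ and $x_i=1-t$, that is,
$t=m/(M+m)$. The conditions $Z\geq1$ and $M\geq(Z-1)m/2$ together say
that $|1-Zt|\leq1-t$. Put $\nu=2Z/(N-1)\leq1$. Then
$\sum_ir_i^2V_i\geq\sum_{i<j}P_{ij}$. Eq.~(\ref{first}) with
$\sigma=2$ and Eq.~(\ref{second}) with $\Lambda=\{1,\dots,N\}$ give
\[
\frac2Z\Bigl\langle\frac1{r_{12}}\Bigr\rangle\leq\frac\nu2+Ztc_1,\qquad
Z\langle P_{12}\rangle\leq\nu\Bigl[\frac{3+t}8-\frac{1-t}2\ell_1\Bigr].
\]
Adding these and using Eq.~(\ref{third}) with $z=1/Z$, we get
\begin{equation}\label{last}
1+(1-Zt)c_1+\frac38s_1-\nu\Bigl[\frac{7+t}8-\frac{1-t}2\ell_1\Bigr]<0 .
\end{equation}
The left side is affine in $\nu$. At $\nu=0$ it is non-negative,
because $|1-Zt|\leq1$. At $\nu=1$ we use Eq.~(\ref{ell}) with
$\gamma=(1-Zt)/(1-t)$. Since $|\gamma|\leq1$, the left side is at least
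\[
\frac{1-t}8+\frac38s_1-\frac{1-t}2s_1\geq\frac{1-t}8(1-s_1)\geq0 .
\]
So Eq.~(\ref{last}) fails for every $0\leq\nu\leq1$, which proves
Eq.~(\ref{result3}).

The constant in Eq.~(\ref{binding}) is not optimal. The numerical
value of $E/E_{at}$ for Ps$_2$ is about $1.03$ \cite{review}, and we
gave up accuracy in order to keep all estimates polynomial. Let us
also remark that Eq.~(\ref{binding}) extends to unequal negative
masses. The trial function is symmetric in particles 1 and 2, so its
energy depends only on the mean of their inverse masses. A neutral
system is therefore stable whenever its lowest two-atom threshold is
not below $1.003\,E_{at}$, with $E_{at}$ computed from this mean. We
do not determine the full boundary of stability for neutral systems
in which neither pair of like charges has equal masses. Among four
unit charges these are now the only systems whose stability depends
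on the masses, and by \cite{gridnev} and the remark just made both
outcomes occur there.

\end{document}
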